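\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[textwidth=16cm,textheight=22cm,hmarginratio=1:1,vmarginratio=1:1]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cn}{\mathbb{C}^n}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rel}{rel}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Strict density inequalities without plurisubharmonicity]{Strict density inequalities for sampling and interpolation without plurisubharmonicity}
\author{Claude}
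\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove strict density inequalities for sampling and interpolation in Fock spaces of entire functions on $\Cn$, assuming only that the Laplacian of the weight is bounded from above. The weight need not be plurisubharmonic, and no decay of the reproducing kernel is required. In the Hilbert space case we estimate the distance to the critical density in terms of the condition number and the bound on the Laplacian. This estimate is optimal up to a dimensional constant.

The proof passes to spaces of polynomials by means of $\bar\partial$ estimates, and then applies a commutator inequality in the trace norm.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $\phi:\Cn\to\R$ be a continuous function such that, for some $M>0$,
\begin{equation}\label{eq_lap}
\Delta\phi\le M
\end{equation}
in the sense of distributions. For $1\le p\le\infty$, the Fock space $A^p_\phi$ consists of the entire functions with $\norm{f}_{\phi,p}:=\norm{fe^{-\phi}}_{L^p(\Cn)}<\infty$. We write $K_\phi$ for the reproducing kernel of $A^2_\phi$, and call
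\[
d\mu_\phi(z):=K_\phi(z,z)e^{-2\phi(z)}\,dm(z)
\]
the \emph{Bergman measure}. Here $dm$ is Lebesgue measure, which we also denote by $|\cdot|$.

For $\Lambda\subseteq\Cn$ let $\rel(\Lambda):=\sup_z\#(\Lambda\cap B_1(z))$. A set with $\rel(\Lambda)<\infty$ is a \emph{sampling set} for $A^p_\phi$, with \emph{stability constants} $0<A\le B$, if
\begin{equation}\label{eq_samp}
A\norm{f}_{\phi,p}^2\le\norm{fe^{-\phi}}^2_{\ell^p(\Lambda)}\le B\norm{f}_{\phi,p}^2,\qquad f\in A^p_\phi .
\end{equation}
A set $\Lambda$ is \emph{interpolating} if every $a\in\ell^p(\Lambda)$ is the restriction of $fe^{-\phi}$ for some $f\in A^p_\phi$. Such a set is separated, and it too has stability constants $0<A\le B$: the upper bound in \eqref{eq_samp} holds, and $f$ can be chosen with $A\norm{f}_{\phi,p}^2\le\norm{a}_p^2$ (Lemma~\ref{lem_sep}). For $p=2$, the numbers $A,B$ are frame bounds or Riesz bounds.

Under \eqref{eq_lap} the Bergman measure may be negligible on arbitrarily large regions, and we measure densities where it is not. Given $\beta>0$, we call a ball $U$ \emph{$\beta$-massive} if $\mu_\phi(U)\ge\beta|U|$. If there are arbitrarily large such balls, we set
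\[
D^-_{\phi,\beta}(\Lambda):=\liminf_{|U|\to\infty}\frac{\#(\Lambda\cap U)}{\mu_\phi(U)},\qquad
D^+_{\phi,\beta}(\Lambda):=\limsup_{|U|\to\infty}\frac{\#(\Lambda\cap U)}{\mu_\phi(U)},
\]
where $U$ runs over the $\beta$-massive balls.

Density conditions have mostly been studied under the two-sided assumption
\begin{equation}\label{eq_reg}
m_0\, i\partial\bar\partial|z|^2\le i\partial\bar\partial\phi\le M_0\, i\partial\bar\partial|z|^2,\qquad m_0>0 .
\end{equation}
In that case all balls are $\beta$-massive for small $\beta$, and $D^\pm_{\phi,\beta}$ are the weighted Beurling densities $D^\pm_\phi$ of \cite{GHOR}. The requirement $\rel(\Lambda)<\infty$ is then no restriction: it is automatic for $p<\infty$, and for $p=\infty$ one passes to a separated subset. In one variable, strict density inequalities characterize sampling and interpolation \cite{Seip,OS}, also for subharmonic weights with doubling Laplacian \cite{MMO}. In several variables, non-strict necessary conditions were found by Lindholm \cite{Lin} and extended in \cite{FGHKR}; Berman \cite{Ber06} obtained such conditions for certain line bundles that are not positive. The work closest to ours is the theorem of Gr\"ochenig, Haimi, Ortega-Cerd\`a and Romero \cite[Theorem 1.2]{GHOR}: under \eqref{eq_reg}, sampling sets have $D^-_\phi>1$ and interpolating sets have $D^+_\phi<1$.

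Our first result replaces \eqref{eq_reg} by \eqref{eq_lap} and quantifies the gap.

\begin{theorem}\label{th_main}
Let $\phi$ satisfy \eqref{eq_lap}, let $p\in[1,\infty]$, and let $\beta>0$ be such that there are arbitrarily large $\beta$-massive balls.
\begin{itemize}
\item[(a)] Every sampling set $\Lambda$ for $A^p_\phi$ satisfies $D^-_{\phi,\beta}(\Lambda)\ge1+\gamma\beta^{1/n}$.
\item[(b)] Every interpolating set $\Lambda$ for $A^p_\phi$ satisfies $D^+_{\phi,\beta}(\Lambda)\le1-\gamma\beta^{1/n}$.
\end{itemize}
Here $\gamma>0$ depends only on $n,p,M,A$ and $\rel(\Lambda)$ if $p\neq2$, while
\begin{equation}\label{eq_gamma}
\gamma=\frac{c_n}{M}\,\frac AB\qquad\text{if }p=2,
\end{equation}
with $c_n>0$ depending only on the dimension.
\end{theorem}

\begin{cor}\label{cor_riesz}
Let $\phi$ satisfy \eqref{eq_lap}. If $\Lambda$ is both sampling and interpolating for $A^p_\phi$, then $\sup_z\#(\Lambda\cap B_r(z))=o(r^{2n})$ as $r\to\infty$.
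\end{cor}

The proof in \cite{GHOR}, like those of the Balian--Low theorems in \cite{AFK,GOR,EvV}, deforms the given system and relies on the off-diagonal decay of a kernel. It gives no bound for the gap. For the standard weight $\phi_0(z)=\pi|z|^2/2$, a gap proportional to $A/\rel(\Lambda)$ follows from the Lipschitz continuity of Gabor frame bounds under dilations, due to Gr\"ochenig, Romero and Speckbacher \cite{GRS}. For square lattices in $\C$ this linear rate had been found, and shown to be exact, in \cite{BGL}. Sets with density arbitrarily close to the critical one exist in great generality \cite{GHOR,BvV}.

Our second result shows that \eqref{eq_gamma} is optimal in $B/A$ and $M$ jointly. By scaling, it is enough to consider Bergman measures with mean density $1$.

\begin{theorem}\label{th_sharp}
There is a constant $C_n$ with the following property. For all $\kappa\ge C_n$ and $M\ge4\pi n$, there are a smooth weight $\phi$ satisfying \eqref{eq_lap} and a lattice $\Lambda$ such that:
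\begin{itemize}
\item[(a)] $\mu_\phi(U)/|U|\to1$ for balls $U$ with $|U|\to\infty$;
\item[(b)] $\Lambda$ is a sampling set for $A^2_\phi$ with $B/A\le\kappa$;
\item[(c)] the density of $\Lambda$ differs from $1$ by at most $C_n/(\kappa M)$.
\end{itemize}
The same holds with ``interpolating'' in place of ``sampling''.
\end{theorem}

Moreover, Theorem~\ref{th_main} and Corollary~\ref{cor_riesz} fail for general continuous weights (Section~\ref{sec_ex}). Theorem~\ref{th_sharp} concerns the whole class \eqref{eq_lap}. We do not know whether the order $A/B$ is attained for each individual weight, and we make no claim of optimality for $p\ne2$.

Theorem~\ref{th_main} is derived from a counting estimate that is uniform in the weight. Let $\phi^*$ be the supremum of the plurisubharmonic minorants of $\phi$. Unless $\phi^*\equiv-\infty$, its complex Hessian is bounded (Lemma~\ref{lem_env}). We write $\MA(u):=(2/\pi)^n\det(\partial_j\bar\partial_lu)$, and $\MA(-\infty):=0$.

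\begin{theorem}\label{th_count}
Let $\phi$, $p$ and $\gamma$ be as in Theorem~\ref{th_main}, and let $\eps>0$. There is $r_0$ such that the following holds for every ball $U$ of radius at least $r_0$, with $b:=\mu_\phi(U)/|U|$.
\begin{itemize}
\item[(a)] If $\Lambda$ is sampling for $A^p_\phi$, then $\#(\Lambda\cap U)/|U|\ge b+\gamma b^{1+1/n}-\eps$.
\item[(b)] If $\Lambda$ is interpolating for $A^p_\phi$, then $\#(\Lambda\cap U)/|U|\le b-\gamma b^{1+1/n}+\eps$.
\item[(c)] $\bigl|b-|U|^{-1}\int_U\MA(\phi^*)\,dm\bigr|\le\eps$.
\end{itemize}
The radius $r_0$ depends only on $\eps,n,p,M,A,B$ and $\rel(\Lambda)$.
\end{theorem}

Dividing by $b\ge\beta$ gives Theorem~\ref{th_main}. If (a) and (b) both apply, then $b\to0$ as $|U|\to\infty$, and Corollary~\ref{cor_riesz} follows. Part (c) locates the massive balls. Under \eqref{eq_reg} it shows that the gap for $p=2$ is at least a dimensional multiple of $m_0A/(M_0B)$. For a weight far from \eqref{eq_reg}, let $n=1$ and $\Delta\phi=1_X$, where $X$ has positive asymptotic density but its complement contains arbitrarily large discs. Then Theorem~\ref{th_main} applies for small $\beta$, although the density of $\mu_\phi$ is not bounded below.

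The proof has three ingredients.

(i) \emph{Polynomial models.} Two successive rescalings lead to weights whose envelope is close to a Hermitian form. We then compare $A^p_\phi$ with a space of polynomials, up to exponentially small errors, while keeping the original weight in the norm. The role of the envelope is modeled on Berman's asymptotics for Bergman kernels \cite{Ber09}. For the standard weight in $\C$, truncation to polynomials was used in \cite{GO}.

(ii) \emph{A commutator inequality.} For polynomials and an arbitrary measure, we bound the number of excess or missing nodes from below (Theorem~\ref{th_poly}). The argument is in the spirit of Battle's proof of the Balian--Low theorem \cite{Bat} and of the Berger--Shaw theorem \cite{BS}. It also uses the Fourier method of Bhatia, Davis and McIntosh \cite{BDM} for Sylvester's equation.

(iii) \emph{Change of density.} Without decay of the kernel we have no Wiener lemma to pass from $p$ to $2$. Instead we modify the weight, following an idea from Banach space theory; compare Johnson and Jones \cite{JJ}.

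It is suggested in \cite{GHOR} that the slow decay of its kernel explains why the Paley--Wiener space, unlike a Fock space, has complete interpolating sequences. The Paley--Wiener space is itself a space $A^2_\phi$ with \eqref{eq_lap}, see Section~\ref{sec_ex}. Within this class, our results show that such sequences are excluded as soon as the Bergman measure grows like the volume along some sequence of balls, whatever the decay of the kernel.

Section~\ref{sec_prel} contains the basic estimates, and Section~\ref{sec_tools} states the two abstract tools. The polynomial models are built in Section~\ref{sec_quad}, and Theorem~\ref{th_count} is proved in Section~\ref{sec_proof}. The proofs of the abstract tools are deferred to Section~\ref{sec_abs}. Section~\ref{sec_sharp} deals with sharpness.

\section{Preliminaries}\label{sec_prel}

\subsection{Notation}
The dilation $z\mapsto\sqrt M z$ preserves $B/A$ and multiplies densities by $M^{-n}$. We may therefore assume, until the end of Section~\ref{sec_proof}, that $M=1$.

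Let $Q_i=i+[0,1)^{2n}$, $i\in\Z^{2n}$. For a function $u$ and a measure $\nu$ we use the amalgam norms
\[
\norm{u}_{W(p)}:=\bigl\lVert\bigl(\textstyle\sup_{Q_i}|u|\bigr)_i\bigr\rVert_{\ell^p},\qquad
\norm{u}_{W(p,\nu)}:=\bigl\lVert\bigl(\norm{u}_{L^2(Q_i,\nu)}\bigr)_i\bigr\rVert_{\ell^p}.
\]
The first one decreases with $p$. It dominates the norm of $L^p$ and, up to a factor $C_n\rel(\Lambda)$, that of $\ell^p(\Lambda)$. A function $g>0$ is \emph{slowly varying} if it takes a constant value $g_i$ on each $Q_i$ and $g_i\le e^{|i-j|}g_j$. In that case $1/g$ is slowly varying too.

We denote by $\Pol_k$ the polynomials of degree at most $k$, and write
\[
N:=\dim\Pol_k,\qquad d:=\dim\Pol_k-\dim\Pol_{k-1}=\frac{nN}{k+n}.
\]

\subsection{Pointwise estimates}
\begin{lemma}\label{lem_mean}
Let $\psi$ be continuous with $\Delta\psi\le2$, and let $f$ be holomorphic on $B_1(z)$. Then
$|f(z)|e^{-\psi(z)}\le C_n\norm{fe^{-\psi}}_{L^p(B_1(z))}$ for $1\le p\le\infty$.
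\end{lemma}
\begin{proof}
The function $\log|f(w)|-\psi(w)+|w-z|^2/(2n)$ is subharmonic, and hence so is its exponential. Apply the sub-mean value inequality and H\"older's inequality.
\end{proof}
In particular, $\norm{fe^{-\phi}}_{W(p)}\le C_n\norm{f}_{\phi,p}$, and the density of $\mu_\phi$ is at most $C_n$.

\subsection{The envelope}
The next lemma rests on a standard translation argument; see \cite{BT,Ber09}.

\begin{lemma}\label{lem_env}
Every $f\in A^p_\phi$ satisfies $|f|\le C_n\norm{f}_{\phi,p}\,e^{\phi^*}$. If $\phi^*\not\equiv-\infty$, then $\phi^*$ is a continuous plurisubharmonic function with $\Delta\phi^*\le1$.
\end{lemma}
\begin{proof}
For $f\ne0$, Lemma~\ref{lem_mean} shows that $\log|f|-\log(C_n\norm f_{\phi,p})$ is a plurisubharmonic minorant of $\phi$. This is the first claim.

Since $\phi$ is continuous, the upper regularization of $\phi^*$ is again a minorant, so $\phi^*$ is plurisubharmonic. Let $u_t$ denote the average of $u$ over balls of radius $t$. From $\Delta\phi\le1$ we get $\phi_t\le\phi+t^2/(4n+4)$. Thus $(\phi^*)_t-t^2/(4n+4)$ is a plurisubharmonic minorant of $\phi$, and does not exceed $\phi^*$. As $(4n+4)t^{-2}(u_t-u)\to\Delta u$ in distributions when $t\to0$, we obtain $0\le\Delta\phi^*\le1$. This also implies continuity.
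\end{proof}

\subsection{The $\partial\bar\partial$ and $\bar\partial$ equations}
We need two known results. The first is contained in \cite[Lemma 2.4]{GHOR}; see also \cite{Lin}.

\begin{lemma}\label{lem_pot}
If $u$ is plurisubharmonic on $\Cn$ and $\Delta u\le1$, there is an entire function $h$ with $|u-\re h|\le C_n$ on $B_3(0)$.
\end{lemma}

The second is H\"ormander's estimate \cite[Theorem 2.2.1$'$]{Hor}. Let $\Psi$ be plurisubharmonic on $\Cn$, and let $\alpha$ be a smooth, compactly supported, $\bar\partial$-closed $(0,1)$-form. If $i\partial\bar\partial\Psi\ge c\,i\partial\bar\partial|z|^2$ near the support of $\alpha$, then $\bar\partial v=\alpha$ has a solution with
\begin{equation}\label{eq_hor}
\int|v|^2e^{-\Psi}dm\le c^{-1}\int|\alpha|^2e^{-\Psi}dm .
\end{equation}
(Apply the cited theorem to $\Psi+\eps|z|^2$ and take a weak limit.)

\begin{lemma}\label{lem_sep}
Every interpolating set for $A^p_\phi$ is separated and has stability constants.
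\end{lemma}
\begin{proof}
The constant $A$ exists by the closed graph theorem. Given distinct $\lambda,\lambda'\in\Lambda$, choose $f$ with $f(\lambda)=e^{\phi(\lambda)}$, $f(\lambda')=0$ and $\norm f_{\phi,p}\le A^{-1/2}$. Let $h$ be given by Lemma~\ref{lem_pot} for $\phi^*$, with center $\lambda$. By Lemma~\ref{lem_env}, $|fe^{-h}|\le C_nA^{-1/2}$ on $B_3(\lambda)$, whereas $|fe^{-h}|(\lambda)\ge c_n$. Cauchy's estimate now bounds $|\lambda-\lambda'|$ from below. The constant $B$ then exists by Lemma~\ref{lem_mean}.
\end{proof}

\section{Some tools}\label{sec_tools}

Both results of this section are proved in Section~\ref{sec_abs}.

\subsection{Nodes for spaces of polynomials}
The only analytic assumption in the following theorem is that polynomials do not concentrate on thin slabs.

\begin{theorem}\label{th_poly}
Let $\nu$ be a finite, compactly supported measure and $\Lambda'$ a set of $N'$ points, both carried by $\{|z_1|\le R\}$. Assume that $L^2(\nu)$ induces a norm on $\Pol_k$ and that, for some $\delta>0$,
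\begin{equation}\label{eq_slab}
\int_{|z_1-a|<\delta}|f|^2d\nu\le\frac14\int|f|^2d\nu,\qquad f\in\Pol_k,\ a\in\C .
\end{equation}
Let $T:\Pol_k\to\ell^2(\Lambda')$ be given by $Tf=(w_\lambda f(\lambda))_\lambda$, with $w_\lambda>0$. Suppose that $T$ is injective or surjective, that its nonzero singular values are at least $s>0$, and that at least $N_0$ of them are at most $s\sqrt\kappa$. Then, with an absolute constant $C$,
\[
N_0\le C\,\frac R\delta\,\sqrt\kappa\,\Bigl(d+\sqrt{d\,|N-N'|}\Bigr).
\]
\end{theorem}

\subsection{Change of density}
\begin{lemma}\label{lem_dens}
Let $\nu_1,\nu_2$ be finite measures carried by bounded sets $X_1,X_2$, with $\nu_1(Q_i)\le C_1$ for all $i$. Let $\mathcal X$ be a linear space of pairs $(u,v)$, where $u$ is bounded, measurable and zero outside $X_1$, and $v\in L^2(\nu_2)$. Suppose that, for some $p\in[1,\infty]$,
\[
\norm u_{W(p)}\le C_0\norm v_{W(p,\nu_2)},\qquad(u,v)\in\mathcal X .
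\]
Then there is a slowly varying function $g$ such that
\[
\int|u|^2g\,d\nu_1\le C_{n,p}\,C_0^2\,C_1\int|v|^2g\,d\nu_2,\qquad(u,v)\in\mathcal X .
\]
\end{lemma}

\section{Asymptotically quadratic envelopes}\label{sec_quad}

In this section the weight $\phi=\phi_k$ and the set $\Lambda=\Lambda_k$ depend on an integer $k$ that tends to infinity along some sequence. We assume that $\Delta\phi\le1$ and that $\rel(\Lambda)$ is bounded. All estimates are meant for large $k$ and are uniform in the function $f$. In an expression $e^{-ck}$, the constant $c>0$ is independent of $k$.

\begin{prop}\label{prop_loc}
Let $q(z)=\sum_j\alpha_j|z_j|^2$ with $\frac14\ge\alpha_1\ge\dots\ge\alpha_n\ge0$. Suppose that
\begin{equation}\label{eq_quad}
\sup_{|z|\le L\sqrt k}|\phi^*(z)-q(z)|=o(k)\qquad\text{for every }L>0,
\end{equation}
and that there are numbers $b,\sigma$ such that, for every ellipsoid $E$ centered at $0$,
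\[
\frac{\mu_\phi(\sqrt kE)}{|\sqrt kE|}\to b,\qquad\frac{\#(\Lambda\cap\sqrt kE)}{|\sqrt kE|}\to\sigma .
\]
Then $b=\MA(q)$. If the sets $\Lambda$ are sampling for $A^p_\phi$ with fixed constants $A,B$, then $\sigma\ge b+\gamma b^{1+1/n}$. If they are interpolating with fixed constants, then $\sigma\le b-\gamma b^{1+1/n}$.
\end{prop}

The proof occupies the rest of the section.

\subsection{Taylor polynomials}
Assume first that $\alpha_n>0$. We introduce the coordinates and ellipsoids
\[
\zeta_j:=(2\alpha_j/k)^{1/2}z_j,\qquad E_t:=\{|\zeta|<t\}.
\]
Then $q=k|\zeta|^2/2$, and
\begin{equation}\label{eq_vol}
\MA(q)\,|E_t|=t^{2n}k^n/n!\sim t^{2n}N .
\end{equation}
Lebesgue measure, cubes and unit balls continue to refer to the variable $z$. Let $\norm f_*:=\sup_{E_1}|f|e^{-q}$. By \eqref{eq_quad} and Lemma~\ref{lem_env},
\begin{equation}\label{eq_star}
\norm f_*\le e^{o(k)}\norm f_{\phi,p},\qquad e^{-\phi}\le e^{-\phi^*}\le e^{-q+o(k)}\ \text{ on each }E_t .
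\end{equation}
The function $\omega(t):=(t^2-1)/2-\log t$ decreases on $(0,1]$, vanishes at $1$, and increases on $[1,\infty)$. The maximum principle on complex lines through $0$ gives
\begin{equation}\label{eq_out}
|f|e^{-q}\le e^{-k\omega(|\zeta|)}\norm f_*,\qquad f\in\Pol_k,\ |\zeta|\ge1 .
\end{equation}
Let $\tau f$ be the Taylor polynomial of degree $k$ of an entire function $f$. Each homogeneous part of $f$ is an average over rotations, so
\begin{equation}\label{eq_tau}
\norm{\tau f}_*\le(k+1)\norm f_* .
\end{equation}
By Schwarz's lemma, $|f-\tau f|e^{-q}\le(k+2)e^{-k\omega(|\zeta|)}\norm f_*$ on $E_1$. Hence, for each $t<1$ and each $p$,
\begin{equation}\label{eq_in}
\sup_{E_t}|f-\tau f|e^{-\phi}\le e^{-ck}\norm f_{\phi,p},\qquad f\in A^p_\phi .
\end{equation}

\begin{lemma}\label{lem_upper}
Whenever \eqref{eq_in} holds, $\mu_\phi(E_t)\le N+o(1)$. If $\Lambda$ is interpolating, then also $\#(\Lambda\cap E_t)\le N$.
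\end{lemma}
\begin{proof}
The subspace $H_0=\{f\in A^2_\phi:\tau f=0\}$ has codimension at most $N$, so its orthogonal complement contributes at most $N$ to $\mu_\phi$. By \eqref{eq_in}, $H_0$ contributes at most $e^{-2ck}|E_t|$ to $\mu_\phi(E_t)$.

Given $a\in\ell^p(\Lambda\cap E_t)$, extend it by zero and interpolate it by $f\in A^p_\phi$. By \eqref{eq_in}, $(\tau f)e^{-\phi}$ interpolates $a$ up to an error $o(\norm a_p)$. Hence the evaluation map from $\Pol_k$ to $\ell^p(\Lambda\cap E_t)$ is onto.
\end{proof}

This already settles the case $\alpha_n=0$. Indeed, define $\zeta$ and $E_t$ with $\alpha_j+\eps$ in place of $\alpha_j$. Then $0\le q\le k/2$ on $E_1$, and the same argument gives
\[
\sup_{E_{1/2}}|f-\tau f|e^{-\phi}\le2^{-k}e^{k/2+o(k)}\norm f_{\phi,p}.
\]
Since $\log2>1/2$, \eqref{eq_in} holds with $t=1/2$. Lemma~\ref{lem_upper} shows that $b$, and also $\sigma$ in the interpolating case, is at most $4^n\MA(q+\eps|z|^2)$. This tends to $0$ with $\eps$, and Proposition~\ref{prop_loc} follows. From now on $\alpha_n>0$.

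\subsection{Extension of polynomials}
\begin{lemma}\label{lem_ext}
There are linear maps $J:\Pol_k\to A^1_\phi$ with the following property. Let $1<t<L$ be fixed, and let $\Omega$ be measurable with $E_t\subseteq\Omega\subseteq E_L$. Then, for $1\le p\le\infty$ and $f\in\Pol_k$,
\begin{equation}\label{eq_ext}
\norm f_*\le e^{o(k)}\norm{Jf}_{\phi,p},\qquad\norm{(Jf-1_\Omega f)e^{-\phi}}_{W(1)}\le e^{-ck}\norm{Jf}_{\phi,p}.
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1 (Peak functions).} Define
\[
\Psi:=\max\Bigl\{\phi^*,\ q+\frac k{20}(36-|\zeta|^2)\Bigr\}\ \text{ on }E_7,\qquad\Psi:=\phi^*\ \text{ elsewhere}.
\]
The second function in the maximum equals $\frac9{10}q+\frac95k$. By \eqref{eq_quad}, it is larger than $\phi^*$ on $E_5$ and smaller near $\partial E_7$. Thus $\Psi$ is plurisubharmonic, $\Psi\le\phi^*+\frac95k+o(k)$ everywhere, and $\Psi=\frac9{10}q+\frac95k\ge q$ on $E_5$.

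For $a\in\Cn$ let $e_a:=\exp(\frac k2\zeta\cdot\bar a-\frac k4|a|^2)$, so that $|e_a|^2e^{-q}=e^{-k|\zeta-a|^2/2}$. Fix a smooth cut-off function $\chi$ of $\zeta$, equal to $1$ on $E_4$ and supported in $E_5$. For $|a|\le2$, let $v_a$ be the solution of $\bar\partial v_a=e_a\bar\partial\chi$ with minimal norm in $L^2(e^{-\Psi})$. It depends continuously on $a$. Since $|\zeta-a|\ge2$ on the support of $\bar\partial\chi$, \eqref{eq_hor} gives
\[
\int|v_a|^2e^{-\phi^*}dm\le e^{9k/5-2k+o(k)}\le e^{-ck}.
\]
The function $G_a:=\chi e_a-v_a$ is entire. In the norm of $L^2(e^{-\phi^*})$, the difference $G_a-e_a$ is exponentially small on $E_4$, and $G_a$ is exponentially small outside $E_{5/2}$. Lemma~\ref{lem_mean} with $\psi=\phi^*/2$ therefore yields
$\norm{(G_a-1_{E_3}e_a)e^{-\phi^*/2}}_{W(2)}\le e^{-ck}$.
Moreover, $\norm{1_{E_3}e_ae^{-\phi^*/2}}_{W(2)}\le e^{o(k)}$. By the Cauchy--Schwarz inequality,
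\begin{equation}\label{eq_peak}
\norm{(G_a^2-1_{E_3}e_a^2)e^{-\phi^*}}_{W(1)}\le e^{-ck},\qquad|a|\le2 .
\end{equation}

\emph{Step 2 (Superposition).} Regard $f\in\Pol_k$ as a function of $\zeta$, and set
\[
Jf:=\Bigl(\frac k\pi\Bigr)^n\int_{|a|\le2}f(a)e^{-k|a|^2/2}\,G_a^2\,dm(a).
\]
If we replace $G_a$ by $e_a$ and integrate over all $a\in\Cn$, we recover $f$, by the reproducing formula of the standard Fock space. By \eqref{eq_out}, the region $|a|>2$ contributes at most $e^{-ck}\norm f_*e^q$ to that integral. Together with \eqref{eq_peak}, this gives
\begin{equation}\label{eq_ext0}
\norm{(Jf-1_\Omega f)e^{-\phi^*}}_{W(1)}\le e^{-ck}\norm f_*
\end{equation}
for $\Omega=E_3$. By \eqref{eq_out} and \eqref{eq_star}, the same holds for every $\Omega$ as in the statement. Restricting \eqref{eq_ext0} to $E_1$ we find $\norm f_*\le2\norm{Jf}_*\le e^{o(k)}\norm{Jf}_{\phi,p}$. Inserting this in \eqref{eq_ext0}, and using $\phi^*\le\phi$, we obtain \eqref{eq_ext}.
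\end{proof}

We will use \eqref{eq_ext} in the form
\begin{equation}\label{eq_transfer}
\begin{aligned}
\norm{fe^{-\phi}}_{L^p(\Omega)}&=(1+o(1))\norm{Jf}_{\phi,p},\\
\norm{fe^{-\phi}}_{\ell^p(\Lambda\cap\Omega)}&=\norm{(Jf)e^{-\phi}}_{\ell^p(\Lambda)}+o(\norm{Jf}_{\phi,p}).
\end{aligned}
\end{equation}
The space $J\Pol_k\subseteq A^2_\phi$ has dimension $N$. Summing the first line of \eqref{eq_transfer} over an orthonormal basis of it, we get $\mu_\phi(E_t)\ge(1-o(1))N$ for $t>1$. With Lemma~\ref{lem_upper} and \eqref{eq_vol}, this proves that $b=\MA(q)$.

\subsection{The model measures}
We apply Theorem~\ref{th_poly} with
\begin{equation}\label{eq_model}
d\nu=1_{E_2}\,g\,e^{-2\psi}dm,\qquad\Lambda'=\Lambda\cap E_t,\qquad Tf=(g^{1/2}fe^{-\psi})|_{\Lambda'} .
\end{equation}
Here $t<3/2$, the function $g$ is slowly varying, and $\psi$ is continuous with $\Delta\psi\le2$ and $\phi\le\psi\le\phi+k/10$. We may take $R=(2k/\alpha_1)^{1/2}$.

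\begin{lemma}\label{lem_model}
For all such choices, \eqref{eq_slab} holds with $\delta$ depending only on $n$, and $\norm T^2\le C_n\rel(\Lambda)$.
\end{lemma}
\begin{proof}
For $z\in E_{3/2}$, Lemma~\ref{lem_mean} gives
\[
|f(z)|^2g(z)e^{-2\psi(z)}\le C_n\int_{B_1(z)}|f|^2d\nu .
\]
Summation over $\Lambda'$ bounds $\norm T$. Integration shows that the part of the slab $\{|z_1-a|<\delta\}$ inside $E_{3/2}$ carries at most $C_n\delta^2\int|f|^2d\nu$.

On $E_2$ we have $\max g\le e^{O(\sqrt k)}\min g$. By \eqref{eq_out}, \eqref{eq_ext} and \eqref{eq_transfer},
\[
\int_{E_2\setminus E_{3/2}}|f|^2d\nu\le(\max g)\,e^{-2k\omega(3/2)+o(k)}\norm f_*^2,\qquad
\int|f|^2d\nu\ge(\min g)\,e^{-k/5-o(k)}\norm f_*^2 .
\]
Since $\omega(3/2)>1/5$, the region $E_2\setminus E_{3/2}$ is negligible, and \eqref{eq_slab} follows.
\end{proof}

In the next two subsections we verify the remaining hypotheses of Theorem~\ref{th_poly}. We will have $\kappa=4B/A$ if $p=2$. If $p\ne2$, then $\kappa\ge1$ will depend only on $n,p,A$ and the bound for $\rel(\Lambda)$, and $C$ denotes constants that depend only on $n,p$ and that bound.

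\subsection{Sampling}
Fix $t\in(1,3/2)$ and let $\psi=\phi$. By \eqref{eq_samp} and \eqref{eq_transfer},
\[
(1-o(1))A\norm{Jf}_{\phi,p}^2\le\norm{fe^{-\phi}}^2_{\ell^p(\Lambda')}\le(1+o(1))B\norm{Jf}_{\phi,p}^2,\qquad f\in\Pol_k .
\]
In particular $T$ is injective, and $N'\ge N$.

If $p=2$, take $g=1$. Then $\norm f_{L^2(\nu)}\sim\norm{Jf}_{\phi,2}$, so all singular values of $T$ lie in $[\sqrt{A/2},\sqrt{2B}]$.

If $p\ne2$, let $\nu_1$ be Lebesgue measure on $E_2$, and $\nu_2$ the counting measure of $\Lambda'$. By \eqref{eq_ext} and Lemma~\ref{lem_mean},
\[
\norm{1_{E_2}fe^{-\phi}}_{W(p)}\le C\norm{Jf}_{\phi,p}\le CA^{-1/2}\norm{fe^{-\phi}}_{W(p,\nu_2)} .
\]
Lemma~\ref{lem_dens} provides $g$ with $\norm f^2_{L^2(\nu)}\le CA^{-1}\norm{Tf}^2$, and Lemma~\ref{lem_model} bounds $\norm T$.

In both cases we can take $N_0=N$.

\subsection{Interpolation}
Fix $0<t<t'<1$. By Lemma~\ref{lem_upper}, $N'\le N$. Let $0\le\eta\le1$ be a smooth function of $\zeta$ that is $0$ on $E_t$ and $1$ outside $E_{t'}$. The Laplacian of $k\eta$ in the variable $z$ is bounded independently of $k$. So $\psi:=\phi+\theta k\eta$ is admissible in \eqref{eq_model} for a small fixed $\theta>0$.

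Let $a\in\ell^p(\Lambda')$, and interpolate it by $f\in A^p_\phi$ with $A\norm f_{\phi,p}^2\le\norm a_p^2$. On $E_{t'}$ we use \eqref{eq_in}. On $E_2\setminus E_{t'}$ we use that $|\tau f|e^{-\psi}\le e^{-\theta k+o(k)}\norm f_{\phi,p}$, by \eqref{eq_star}--\eqref{eq_tau}. The result is
\[
\norm{(1_{E_2}\tau f-1_{E_{t'}}f)e^{-\psi}}_{W(1)}\le e^{-ck}\norm f_{\phi,p}.
\]
Since $\psi=\phi$ on $\Lambda'$, the function $(\tau f)e^{-\psi}$ interpolates $a$ up to an error $o(\norm a_p)$. We repeat the construction with the error and sum the resulting geometric series. As $\psi\ge\phi$, this produces $f_a\in\Pol_k$ with $f_ae^{-\psi}=a$ on $\Lambda'$ and
\begin{equation}\label{eq_fa}
\norm{f_ae^{-\psi}}^2_{L^p(E_2)}\le\frac2A\norm a_p^2,\qquad\norm{1_{E_2}f_ae^{-\psi}}^2_{W(p)}\le\frac{C_n}A\norm a_p^2 .
\end{equation}

If $p=2$, take $g=1$. By \eqref{eq_fa}, $T$ is onto and its nonzero singular values are at least $\sqrt{A/2}$. For the upper bound, let $k'=\lfloor t^4k\rfloor$. Hypothesis \eqref{eq_quad} holds also with $k'$ in place of $k$, and $\Omega=E_t$ is an admissible set in Lemma~\ref{lem_ext} for $k'$. Hence \eqref{eq_transfer} and the upper bound in \eqref{eq_samp} give
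\[
\norm{Tf}^2\le2B\norm{fe^{-\phi}}^2_{L^2(E_t)}\le2B\norm f^2_{L^2(\nu)},\qquad f\in\Pol_{k'} .
\]
By the min-max principle, at most $N-\dim\Pol_{k'}\sim(1-t^{4n})N$ singular values of $T$ exceed $\sqrt{2B}$.

If $p\ne2$, we argue by duality. Let $\nu_1$ be the counting measure of $\Lambda'$, and $\nu_2$ Lebesgue measure on $E_2$. Let $\mathcal X$ consist of the pairs $(u,v)$, with $u$ supported on $\Lambda'$ and $v\in L^2(E_2)$, such that
\[
\sum_{\lambda\in\Lambda'}u(\lambda)f(\lambda)e^{-\psi(\lambda)}=\int_{E_2}vfe^{-\psi}dm,\qquad f\in\Pol_k .
\]
Testing with $f=f_a$ and using \eqref{eq_fa}, we get $\norm u_{W(p')}\le\norm u_{\ell^{p'}}\le CA^{-1/2}\norm v_{W(p',\nu_2)}$, where $p'$ is the conjugate exponent. Let $1/g$ be the function supplied by Lemma~\ref{lem_dens}. For $y\in\ell^2(\Lambda')$, the norm $\norm{T^*y}^2$ is the minimum of $\int_{E_2}|v|^2g^{-1}dm$ over all $v$ with $(g^{1/2}\bar y,v)\in\mathcal X$. Therefore $\norm y^2\le CA^{-1}\norm{T^*y}^2$. Again Lemma~\ref{lem_model} bounds $\norm T$.

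In both cases we can take $N_0\ge N'-(1-t^{4n})N-o(N)$.

\subsection{Proof of Proposition \ref{prop_loc}}
Let $x=\sigma/b$. By \eqref{eq_vol}, $N'/N\to t^{2n}x$. Furthermore,
\[
Rd/N\to0,\qquad R^2d/N\to2n/\alpha_1 .
\]
We divide the inequality of Theorem~\ref{th_poly} by $N$, let $k\to\infty$, and then let $t\to1$. Since $\kappa$ does not depend on $t$, we obtain
\[
\min\{1,x\}^2\le C_n\,\frac\kappa{\alpha_1}\,|1-x| ,
\]
with $x\ge1$ for sampling and $x\le1$ for interpolation. If $x\ge1/2$, this gives $|1-x|\ge c_n\alpha_1/\kappa$. If $x<1/2$, the same bound holds because $\alpha_1/\kappa\le1/4$. Finally, $\alpha_1\ge\frac\pi2b^{1/n}$. So the proposition holds with $\gamma=c_n/\kappa$. \qed

\section{Proof of the density inequalities}\label{sec_proof}

\begin{proof}[Proof of Theorem \ref{th_count}]
If $\phi^*\equiv-\infty$, then all the spaces $A^p_\phi$ are trivial by Lemma~\ref{lem_env}, and there is nothing to prove. Suppose that one of the three statements fails for some $\eps>0$. Then it fails for weights $\phi_j$ with $\phi_j^*\not\equiv-\infty$, sets $\Lambda_j$ with common stability constants and bounded $\rel(\Lambda_j)$, and balls of radii $r_j\to\infty$. For (c) we take $\Lambda_j=\emptyset$. After translations, the balls are centered at $0$.

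\emph{Step 1 (Blow-down).} The functions $u_j(x):=r_j^{-2}\phi_j^*(r_jx)$ are plurisubharmonic, and $\Delta u_j\le1$. If $h$ is entire, then $(\phi-\re h)^*=\phi^*-\re h$. Multiplication by $e^{-h}$ shows that $\phi$ and $\phi-\re h$ have the same Bergman measure and the same stability constants. By Lemma~\ref{lem_pot} we may thus assume that $|u_j|\le C_n$ on $B_3(0)$. Interior estimates for Poisson's equation allow us to pass to a subsequence such that $u_j\to u$ uniformly on $B_2(0)$. The limit is plurisubharmonic and $\Delta u\le1$.

Consider the measures
\[
\mu_j(E):=r_j^{-2n}\mu_{\phi_j}(r_jE),\qquad\sigma_j(E):=r_j^{-2n}\#(\Lambda_j\cap r_jE).
\]
Along a further subsequence, they converge vaguely to measures with bounded densities $b(x)$ and $\sigma(x)$. Approximation by unions of small cubes shows that the convergence is uniform over all ellipsoids $E\subseteq B_2(0)$. Choose $\eps_j\to0$ that dominates $\sup_{B_2(0)}|u_j-u|$, as well as $|\mu_j(E)-\int_Eb\,dm|$ and $|\sigma_j(E)-\int_E\sigma\,dm|$ for all these ellipsoids.

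\emph{Step 2 (Blow-up).} Since $\Delta u$ is bounded, $u\in W^{2,s}_{\mathrm{loc}}$ for all $s<\infty$. Hence $u$ has a second order Taylor expansion at almost every point, and its coefficients are the weak derivatives \cite{CZ}. Let $x\in B_1(0)$ be such a point which is also a Lebesgue point of $b$ and $\sigma$. Then
\[
u(x+y)=\re h(y)+q(y)+o(|y|^2),
\]
where $h$ is a holomorphic polynomial and $q\ge0$ is the Levi form of $u$ at $x$. After a unitary change of coordinates, $q$ is as in Proposition~\ref{prop_loc}.

Choose $\rho_j\to0$ so slowly that $\eps_j=o(\rho_j^{2n})$, and such that $k_j:=(\rho_jr_j)^2$ are integers tending to infinity. The weights and sets
\[
\phi_j(r_jx+z)-r_j^2\re h(z/r_j),\qquad\Lambda_j-r_jx
\]
satisfy the hypotheses of Proposition~\ref{prop_loc}, with $k=k_j$ and limits $b(x)$, $\sigma(x)$. Consequently, almost everywhere on $B_1(0)$ we have $b=\MA(u)$, and
\[
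\sigma\ge b+\gamma b^{1+1/n}\ \text{ in case (a)},\qquad\sigma\le b-\gamma b^{1+1/n}\ \text{ in case (b)}.
\]

\emph{Step 3 (Conclusion).} By Jensen's inequality, the same inequalities hold for the means of $\sigma$ and $b$ over $B_1(0)$. These means are the limits of $\#(\Lambda_j\cap U_j)/|U_j|$ and $\mu_{\phi_j}(U_j)/|U_j|$, where $U_j=B_{r_j}(0)$. So (a) and (b) hold for large $j$.

The Monge--Amp\`ere operator is weakly continuous under locally uniform convergence of continuous plurisubharmonic functions \cite{BT}, and the densities $\MA(u_j)$ are uniformly bounded. Hence $\int_{B_1(0)}\MA(u_j)\,dm\to\int_{B_1(0)}b\,dm$, and (c) also holds for large $j$. This is the desired contradiction.
\end{proof}

\begin{rem}\label{rem_bdd}\rm
Suppose that $\phi-\phi_0$ is bounded, where $\phi_0=\pi|z|^2/2$. Then so is $\phi^*-\phi_0$, and every limit $u$ in Step 1 has the complex Hessian of $\phi_0$. Therefore $\mu_\phi(U)/|U|\to1$ as $|U|\to\infty$.
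\end{rem}

\section{Commutators and change of density}\label{sec_abs}

\subsection{Proof of Theorem \ref{th_poly}}
After a dilation we may assume that $\delta=1$. In this proof, $\norm\cdot_1$ and $\norm\cdot_2$ are the trace and Hilbert--Schmidt norms. Let $Z$ be multiplication by $z_1$ on $L^2(\nu)$, and $D$ multiplication by $\lambda_1$ on $\ell^2(\Lambda')$. Both operators are normal, with norm at most $R$, and
\begin{equation}\label{eq_inter}
TZf=DTf,\qquad f\in\Pol_{k-1}.
\end{equation}
Let $S:\ell^2(\Lambda')\to\Pol_k\subseteq L^2(\nu)$ be the Moore--Penrose inverse of $T$, and set $Y:=ZS-SD$. By assumption, $\norm S\le1/s$ and $\norm S_1\ge N_0/(s\sqrt\kappa)$. It therefore suffices to prove that
\begin{equation}\label{eq_two}
\norm Y_1\le R\norm S\Bigl(2d+\sqrt{d\,|N-N'|}\Bigr)\qquad\text{and}\qquad\norm S_1\le C\norm Y_1 .
\end{equation}

\emph{Step 1 (Almost invariant subspaces).} Let $X$ be a normal operator with $\norm X\le R$, and let $\Pi$ be the orthogonal projection onto a finite-dimensional space $V$. Suppose that $X$ maps a subspace of $V$ of codimension at most $d$ into $V$. Then $(1-\Pi)X\Pi$ has rank at most $d$. We have $\norm{X\Pi}_2=\norm{X^*\Pi}_2$ by normality, and $\norm{\Pi X\Pi}_2=\norm{\Pi X^*\Pi}_2$. Subtracting the squares, we get
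\begin{equation}\label{eq_hs}
\norm{\Pi X(1-\Pi)}_2=\norm{(1-\Pi)X\Pi}_2\le R\sqrt d .
\end{equation}

\emph{Step 2 (The first inequality).} Suppose that $T$ is injective, and let $\Pi$ be the projection onto $T\Pol_k$. By \eqref{eq_inter}, Step 1 applies with $X=D$, and $Y$ vanishes on $T\Pol_{k-1}$. Thus $Y\Pi$ has rank at most $d$, and $\norm{Y\Pi}_1\le2dR\norm S$. Since $S=S\Pi$,
\[
Y(1-\Pi)=-S\,\Pi D(1-\Pi).
\]
The operator $\Pi D(1-\Pi)$ has rank at most $N'-N$. By \eqref{eq_hs}, its trace norm is at most $R\sqrt{d(N'-N)}$.

Suppose now that $T$ is surjective, and let $\Pi$ be the projection of $L^2(\nu)$ onto $\ker T$. By \eqref{eq_inter}, $Z$ maps $\ker T\cap\Pol_{k-1}$ into $\ker T$, so Step 1 applies with $X=Z$. If $Sa\in\Pol_{k-1}$, then $Ya\in\Pol_k$ and $TYa=DTSa-Da=0$. Thus $(1-\Pi)Y$ has rank at most $d$, and trace norm at most $2dR\norm S$. Since $\Pi S=0$,
\[
\Pi Y=\Pi Z(1-\Pi)\,S ,
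\]
and $\Pi Z(1-\Pi)$ has rank at most $N-N'$. We conclude as before.

\emph{Step 3 (The second inequality).} Write $S(z,\lambda)$ for the kernel of $S$. For a bounded continuous function $F$ on $\C$, let $F\odot S$ be the operator with kernel $F(z_1-\lambda_1)S(z,\lambda)$. Fix a smooth radial function $0\le\chi\le C$, supported in the open unit disc, with $\int\chi^2dm=1$. Let $\Theta:=\chi*\chi$. Then $\Theta(0)=1$ and
\[
\Theta\odot S=\int_\C\chi(Z-a)\,S\,\chi(D-a)\,dm(a).
\]
Let $P$ be the projection of $L^2(\nu)$ onto $\Pol_k$. By \eqref{eq_slab} and duality, $\norm{Pv}\le\frac12\norm v$ whenever $v$ is supported in a slab $\{|z_1-a|<1\}$. For a rank-one operator $S_0=\langle\cdot,y\rangle f$, the Cauchy--Schwarz inequality then gives
\[
\norm{P(\Theta\odot S_0)}_1\le\frac12\int_\C\norm{\chi(Z-a)f}\,\norm{\chi(D-a)y}\,dm(a)\le\frac12\norm f\norm y .
\]
Using the singular value decomposition of $S$, we find $\norm{P(\Theta\odot S)}_1\le\frac12\norm S_1$. Since $S=PS$, it follows that
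\[
\norm S_1\le2\norm{(1-\Theta)\odot S}_1=2\norm{H\odot Y}_1,\qquad H(w):=\frac{1-\Theta(w)}w .
\]
As $\Theta$ is smooth and radial, $H$ is smooth. It tends to $0$ at infinity, and $\bar\partial H$ has compact support. Hence its Fourier transform $\widehat H(\xi)$ is a Schwartz function divided by $\xi$, and is integrable on $\C$. With a suitable normalization of $\widehat H$,
\[
H\odot Y=\int_\C\widehat H(\xi)\,e^{i\re(\bar\xi Z)}\,Y\,e^{-i\re(\bar\xi D)}\,dm(\xi).
\]
The exponentials are unitary, so $\norm{H\odot Y}_1\le\norm{\widehat H}_{L^1}\norm Y_1$. This proves \eqref{eq_two}. \qed

\subsection{Proof of Lemma \ref{lem_dens}}
Let $I$ be the finite set of indices of the cubes that meet $X_1\cup X_2$. To each finite family $(u_l,v_l)$ in $\mathcal X$ we associate the sequences
\[
x_i:=\sum_l\int_{Q_i}|u_l|^2d\nu_1,\qquad y_i:=\sum_l\int_{Q_i}|v_l|^2d\nu_2 .
\]
We claim that
\begin{equation}\label{eq_vec}
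\norm x_{\ell^{p/2}}\le C_pC_0^2C_1\norm y_{\ell^{p/2}} .
\end{equation}
For $p<\infty$, note that $\norm u_{W(p,\nu_1)}\le C_1^{1/2}\norm u_{W(p)}$. Apply the hypothesis to $\sum_l\pm(u_l,v_l)$, and average the $p$-th powers over the signs. The Khintchine--Kahane inequality in the Hilbert spaces $L^2(Q_i,\nu_1)$ and $L^2(Q_i,\nu_2)$ gives \eqref{eq_vec}. For $p=\infty$, fix $z$ and apply the hypothesis to $\sum_lc_l(u_l,v_l)$ for all unit vectors $c$. This gives $\sum_l|u_l(z)|^2\le C_0^2\sup_iy_i$, and \eqref{eq_vec} follows.

Convolution with $e^{-|i|}$ is bounded on $\ell^{p/2}(\Z^{2n})$, even when $p/2<1$. Let $L$ be the product of its bound and the constant in \eqref{eq_vec}. The vectors
\[
\Bigl(\sum_je^{-|i-j|}(x_j-Ly_j)\Bigr)_{i\in I},
\]
obtained from all finite families, form a convex cone in $\R^I$. None of them has all its coordinates positive. Otherwise $Ly_i<\sum_je^{-|i-j|}x_j$ for every $i\in I$, and \eqref{eq_vec} would give $L\norm y_{\ell^{p/2}}<L\norm y_{\ell^{p/2}}$.

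We can therefore separate the cone from the open positive orthant. So there are $\pi_i\ge0$, not all zero, such that $g_j:=\sum_{i\in I}\pi_ie^{-|i-j|}$ satisfies $\sum_jg_j(x_j-Ly_j)\le0$ for every family. The corresponding function $g$ is slowly varying and has the required property. \qed

\section{Sharpness}\label{sec_sharp}

\subsection{Auxiliary lattices}
Recall that $\phi_0=\pi|z|^2/2$, and let $[z,w]:=\im(z\cdot\bar w)$. The operators
\[
W_af(z):=f(z+a)e^{-\pi z\cdot\bar a-\pi|a|^2/2}
\]
translate $|f|e^{-\phi_0}$, and satisfy $W_aW_{a'}=e^{-\pi i[a,a']}W_{a+a'}$.

Let $\Gamma$ be a lattice on which $[\cdot,\cdot]$ is integral and unimodular. It has covolume $1$, and $\Cn/\Gamma$ is a principally polarized abelian variety. There are signs such that $V_\lambda=\pm W_\lambda$ is a representation of $\Gamma$, and the entire functions fixed by all $V_\lambda$ are the multiples of one theta function $\vartheta$; see \cite{BL}. By a theorem of Andreotti and Mayer \cite{AM}, the theta divisor of a general principally polarized abelian variety is smooth. We fix $\Gamma$ such that $\vartheta$ and $d\vartheta$ have no common zero.

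The following lemma is the version of \cite{BGL} that we need. For the use of complex tori in Gaussian Gabor analysis, see \cite{LW}.

\begin{lemma}\label{lem_lat}
For $0<\eps\le1/2$, the lattice $(1-\eps)^{1/2}\Gamma$ is sampling and the lattice $(1-\eps)^{-1/2}\Gamma$ is interpolating for $A^2_{\phi_0}$, both with $A\ge c_n\eps$.
\end{lemma}
\begin{proof}
Let $X$ be a bounded fundamental domain. The function $u:=|\vartheta|^2e^{-2\phi_0}$ is smooth and periodic, and we normalize it by $\int_Xu\,dm=1$. It satisfies $|\nabla u|\le C\sqrt u$. At its zeros $\Delta u>0$, so $1\le C\Delta u+C'u$ everywhere. We multiply this by $h^2$, where $h\ge0$ is periodic and Lipschitz, and integrate by parts. This gives
\begin{equation}\label{eq_poinc}
\int_Xh^2dm\le\frac C\eta\int_Xh^2u\,dm+\eta\int_X|\nabla h|^2dm,\qquad0<\eta\le1 .
\end{equation}

Let $f$ be entire, with $|f|e^{-\phi_0}$ rapidly decreasing. Set
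\[
F_w:=\sum_{\lambda\in\Gamma}e^{2\pi i[\lambda,w]}V_\lambda f,\qquad h(w):=\norm{F_we^{-\phi_0}}_{L^2(X)} .
\]
The function $W_{-w}F_w$ is fixed by all $V_\lambda$. Hence $F_w$ is a multiple of $W_w\vartheta$, and $|F_w(0)|^2=h(w)^2u(w)$. Parseval's identity in $w$ now gives
\[
\int_Xh^2dm=\norm f_{\phi_0,2}^2,\qquad\int_Xh^2u\,dm=\norm{fe^{-\phi_0}}^2_{\ell^2(\Gamma)} .
\]
For any $a\in\Cn$, differentiating $e^{-2\pi i[a,w]}F_w$ in $w$ gives in the same way
\[
\int_X|\nabla h|^2dm\le C\int(1+|z-a|^2)|f|^2e^{-2\phi_0}dm .
\]

Now let $\phi_\eps=(1-\eps)\phi_0$ and $f\in A^2_{\phi_\eps}$. We apply the above to $f_a:=fe^{\pi\eps(z\cdot\bar a-|a|^2/2)}$, which satisfies $|f_a|^2e^{-2\phi_0}=|f|^2e^{-2\phi_\eps}e^{-\pi\eps|z-a|^2}$. Integrating \eqref{eq_poinc} against $\eps^ndm(a)$, we obtain
\[
\norm f^2_{\phi_\eps,2}\le\frac C\eta\norm{fe^{-\phi_\eps}}^2_{\ell^2(\Gamma)}+\frac{C\eta}\eps\norm f^2_{\phi_\eps,2}.
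\]
Take $\eta$ to be a small multiple of $\eps$. After a dilation, this is the sampling statement.

The interpolation statement follows from the duality principle for Gabor frames; see \cite{JL}, and \cite{LW} for the Fock space form. It says that a lattice of covolume $v$ is sampling for $A^2_{\phi_0}$ with constants $A,B$ if and only if its dual with respect to $[\cdot,\cdot]$ is interpolating with constants $vA,vB$. The dual of $t\Gamma$ is $t^{-1}\Gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{th_sharp}}
Let $\Lambda$ be one of the two lattices of Lemma~\ref{lem_lat}. Its density is $1+O(\eps)$. With $s:=M/(2\pi n)\ge2$, define
\[
\phi(z):=\phi_0(z)-\frac12\log\sum_{\lambda\in\Lambda}e^{-\pi(s-1)|z-\lambda|^2}.
\]
The logarithm of the sum becomes convex after adding $\pi(s-1)|z|^2$. Hence $\Delta\phi\le2\pi ns=M$. The difference $\phi-\phi_0$ is $\Lambda$-periodic, so Remark~\ref{rem_bdd} gives (a). In particular, $\phi-\phi_0$ is constant on $\Lambda$, and this constant does not affect $B/A$.

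Let $f_{\lambda,j}$ be the homogeneous part of degree $j$ of $W_\lambda f$. Then
\[
s^n\norm f_{\phi,2}^2=s^n\sum_\lambda\int|W_\lambda f|^2e^{-\pi s|z|^2}dm=\sum_\lambda\sum_{j\ge0}s^{-j}\norm{f_{\lambda,j}}^2_{\phi_0,2}.
\]
The terms with $j=0$ add up to $\Sigma(f):=\norm{fe^{-\phi_0}}^2_{\ell^2(\Lambda)}$. For $s=2$ the whole sum is at most $C_n\norm f^2_{\phi_0,2}$. Since $s^{-j}\le(2/s)2^{-j}$ for $j\ge1$, it follows that
\[
\Sigma(f)\le s^n\norm f^2_{\phi,2}\le\Sigma(f)+\frac{C_n}s\norm f_{\phi_0,2}^2 .
\]
By Lemma~\ref{lem_lat}, we have $\norm f^2_{\phi_0,2}\le C_n\eps^{-1}\Sigma(f)$. This holds for all $f$ in the sampling case, and for suitable interpolants in the other case. Either way, $\Lambda$ has stability constants for $A^2_\phi$ with $B/A\le1+C_n/(s\eps)$.

Choose $\eps=C_n'/(\kappa s)$ with a large constant $C_n'$. For $\kappa\ge C_n'$ we get $\eps\le1/2$ and $B/A\le\kappa$. This proves (b) and (c). \qed

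\subsection{Two examples}\label{sec_ex}
Both examples are in dimension $n=1$.

(i) \emph{Complete interpolating sequences exist under \eqref{eq_lap}.} Let
\[
\phi(x+iy)=\pi\sqrt{1+y^2}+\tfrac12\log(1+y^2),
\]
which has bounded Laplacian. The integral $\int_\R e^{-2\xi y-2\phi(iy)}dy$ is comparable to $1$ for $|\xi|\le\pi$, and infinite otherwise. By Plancherel's theorem on horizontal lines, $A^2_\phi$ is the Paley--Wiener space with an equivalent norm. So $\Z$ is both sampling and interpolating.

(ii) \emph{Assumption \eqref{eq_lap} cannot be omitted.} Let $\Gamma=\Z[i]$, and let $G$ be its Weierstrass sigma function. Then $|G|e^{-\phi_0}$ is periodic and comparable to the distance to $\Gamma$. For an entire function $f$ write $F=|f|e^{-\phi_0}$ and $\norm f_0^2=\int F^2(1+|z|)^{-3}dm$.

The unit ball of $\norm\cdot_0$ is a normal family. Hence we can choose continuous probability densities $\varrho_\lambda$, $\lambda\in\Gamma$, with $\varrho_\lambda(\lambda)=1$ and with supports in such small discs around $\lambda$ that
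\[
\Bigl|\int F^2\varrho_\lambda\,dm-F(\lambda)^2\Bigr|\le\eps_\lambda\norm f_0^2,\qquad\sum_\lambda\eps_\lambda\le\frac12 .
\]
Define $\phi$ by $e^{-2\phi}=e^{-2\phi_0}\bigl((1+|z|)^{-3}+\sum_\lambda\varrho_\lambda\bigr)$. Then $\phi$ is continuous, $\phi-\phi_0$ is bounded on $\Gamma$, and $\norm f^2_{\phi,2}\asymp\norm f_0^2+\sum_\Gamma F(\lambda)^2$.

For $a\in\ell^2(\Gamma)$, the function
\[
f(z)=\sum_{\lambda\in\Gamma}a_\lambda\,\frac{e^{\phi_0(\lambda)}}{G'(\lambda)}\,\frac{G(z)\,(z-\frac12)}{(z-\lambda)(\lambda-\frac12)}
\]
satisfies $fe^{-\phi_0}=a$ on $\Gamma$. By the Cauchy--Schwarz inequality, $F(z)^2\le C\norm a_2^2\log(2+|z|)$, so $f\in A^2_\phi$. The functions in $A^2_\phi$ that vanish on $\Gamma$ are exactly the constant multiples of $G$, because $\norm G_0<\infty=\norm{zG}_0$. Therefore $\Gamma\cup\{\frac12\}$ is both sampling and interpolating for $A^2_\phi$, and Corollary~\ref{cor_riesz} fails.

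Taking for $a$ the unit vectors, we see that $\mu_\phi(B_{1/2}(\lambda))\ge c>0$ for all but finitely many $\lambda\in\Gamma$. So all large balls are $\beta$-massive for some $\beta>0$, and Theorem~\ref{th_main} fails as well.

\end{document}
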